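\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tO}{\widetilde O}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Bounded chaos in the Kepler problem with arbitrarily weak
quadrupole perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kepler problem with any non-zero quadrupole moment,
prolate or oblate, has horseshoes of bounded orbits which stay arbitrarily
far from the center. For all but countably many energies, there are
horseshoes within any prescribed distance of the equatorial orbit for an
open and dense set of the angular momenta at which this orbit is elliptic.
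The proof continues each resonance analytically to a limit where the return
map is explicit and cannot have saddle connections.
\end{abstract}

\section{Introduction}

Few perturbations of the Kepler problem have received as much attention as
the one caused by the departure of the central body from sphericity. Far
from an axially symmetric body, the leading correction to the Newtonian
potential is the quadrupole. In cylindrical coordinates one has
\begin{equation}\label{pot}
U=-\frac{\alpha}{R}-\frac q2\,\frac{2z^2-r^2}{R^5},
\qquad R=\sqrt{r^2+z^2},
\end{equation}
with $\alpha>0$. The body is prolate for $q>0$ and oblate for $q<0$, the
latter case being the $J_2$ problem of satellite theory. Fixing the angular
momentum $L>0$ about the axis leaves a Hamiltonian flow with two degrees of
freedom, whose energy we call $E$. By a \emph{horseshoe} of this flow we
mean the suspension of a compact hyperbolic set on which an iterate of a
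return map is conjugate to the shift on two symbols. A horseshoe consists of
bounded orbits and has positive topological entropy.

The simulations of Gu\'eron and Letelier \cite{GL} showed bounded chaotic
orbits for prolate bodies only, and those of \cite{LCF} later showed them
for oblate ones. Irigoyen and Sim\'o \cite{IS} proved the non-integrability
of the $J_2$ problem by Ziglin's method, which works in the complex domain
and does not produce real chaotic orbits. Celletti and Negrini \cite{CN}
obtained chaotic motions in the oblate case from Lerman's theorem
\cite{Lerman} on homoclinic loops of a saddle-center. The saddle-centers of
that problem lie in the region $R^2<3|q|/(2\alpha)$, where the quadrupole is
not a small perturbation and which, for real planets, is inside the body
(see Section 7.4 of \cite{Martinusi}). Outside the Earth, Sim\'o
\cite{Simo} found the stochastic zones to be negligible in practice. Depetri
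and Saa \cite{DS} addressed the perturbative regime for both signs of $q$
through a Melnikov integral along parabolic orbits, and concluded that the
flow is chaotic at $E=0$. We return to their conclusion in
Section~\ref{sec:final}. We know of no earlier proof of bounded chaotic
motion in the region where the quadrupole is weak.

Here we give such a proof for every $q\ne0$. For all but countably many
energies, we show that the flow has a horseshoe within any prescribed
distance of the equatorial periodic orbit, for an open and dense set of the
values of $L$ at which this orbit is elliptic (Theorem~\ref{main}). No
smallness of $q$ is assumed. In particular, every equatorial Kepler ellipse
has horseshoes nearby for \emph{all} sufficiently small $q\neq0$
(Corollary~\ref{small}), and for fixed $q$ there are horseshoes arbitrarily
far from the center (Corollary~\ref{far}).

We do not estimate the splitting of the separatrices. We follow each
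resonance of the equatorial orbit to negative values of $L^2$, where the
return map has an explicit limit, prove that the separatrices of the limit
map are distinct, and return by analyticity. The use of analyticity in a
parameter to propagate a splitting is classical in celestial mechanics
\cite{MoserBook,Xia}. The limit map is a degenerate relative of the return
maps near saddle-center loops \cite{Lerman,MHO}, and we exclude its saddle
connections by adapting Ushiki's argument for entire maps \cite{Ushiki}.

\section{The Return Map}\label{sec:return}

Let us introduce
\[
\beta=-\tfrac32q,\qquad v=\frac\beta R,\qquad \zeta=\frac zR,\qquad
\lambda=L^2,\qquad \kappa=\alpha\beta,
\]
and denote by a prime the derivative with respect to the time $\tau$ given
by $\ud\tau=\ud t/R^2$. The square of the total angular momentum is
$\Gamma=(\lambda+\zeta'^2)/(1-\zeta^2)$, and the equations of motion become
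\begin{equation}\label{sys}
v''=\kappa-\Gamma v+v^2(1-3\zeta^2),\qquad
\zeta''=-\Gamma\zeta-2v\zeta(1-\zeta^2).
\end{equation}
They imply $\Gamma'=-4v\zeta\zeta'$ and have the first integral
\begin{equation}\label{energy}
\mathcal E=\tfrac12v'^2+\tfrac12\Gamma v^2-\kappa v
-\tfrac13v^3(1-3\zeta^2),
\end{equation}
whose value is $\beta^2E$. System (\ref{sys}) makes sense for all values of
$\lambda$, $\kappa$ and $v$, of either sign. It is invariant under
$\zeta\to-\zeta$, under $\tau\to-\tau$, and under the scalings in which
$\tau,v,\lambda,\kappa,\mathcal E$ have weights $-1,2,2,4,6$. The quantity
\begin{equation}\label{inv}
\mathcal E^2/\kappa^3=\beta E^2/\alpha^3
\end{equation}
is scale invariant.

On the equator $\zeta=0$ we have $v''=v^2-\lambda v+\kappa$, so periodic
motion requires $\lambda^2>4\kappa$. We rescale so that
$\lambda^2-4\kappa=16$ and put $W=v-\lambda/2-2$. The equatorial motion and
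its normal variational equation are then
\begin{equation}\label{hill}
W''=4W+W^2,\qquad \xi''+(2\lambda+4+2W)\,\xi=0 .
\end{equation}
The saddle $W=0$ has the homoclinic orbit $W_0=-6\sech^2\tau$. Write
$\mathcal E=\mathcal E_s-\delta$, where $\mathcal E_s$ is the value of
$\mathcal E$ at the saddle. There is exactly one non-constant periodic
equatorial orbit for each $0<\delta<32/3$, and there are no others. We call
it the \emph{equatorial orbit} and denote its period by $T$.

In its level of $\mathcal E$, let $\Sigma$ and $\Sigma'$ be the sections
$W'=0$ through the minimum and the maximum of $W$. Since
$\partial_v\mathcal E=-v''\ne0$ at these points, $(\zeta,\zeta')$ are
coordinates on both. On $\Sigma$ we put
$(\zeta,\zeta')=\sqrt\delta\,(a,b)$. The return map $P$ of $\Sigma$ is
analytic in $(a,b,\lambda,\delta)$, odd in $(a,b)$, and reversible:
\[
SPS=P^{-1},\qquad S(a,b)=(a,-b).
\]
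For \emph{physical} parameters, that is, those coming from an orbit of
(\ref{pot}), it preserves the area form
$\ud\zeta\wedge\ud\zeta'/(1-\zeta^2)$.

The trace $\Delta(\lambda,\delta)$ of $DP(0)$ is the discriminant of the
Hill equation in (\ref{hill}), and the orbit is \emph{elliptic} if
$|\Delta|<2$. We recall the following facts \cite{MW}. For fixed $\delta$,
the set of $\lambda\in\mathbb R$ with $|\Delta|<2$ is the union of an
increasing sequence of disjoint open intervals, the bands, in which
$\partial_\lambda\Delta\ne0$. On the $k$-th band $\Delta=2\cos\theta$, where
$\theta$ increases from $(k-1)\pi$ to $k\pi$, and $\theta/\pi$ is the mean
number of zeros per period of a real solution. Consequently $\lambda$ is an
analytic function of $(\delta,\theta)$, defined for all $0<\delta<32/3$ and
all positive $\theta\notin\pi\mathbb Z$. We use these parameters and write
$P=P_{\delta,\theta}$.

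For given $\alpha$ and $q\ne0$, let $\mathcal P$ be the open set of pairs
$(E,L)$ for which (\ref{pot}) has an elliptic equatorial orbit. The rescaled
value of $\lambda$ is $4L^2/\sqrt{L^4-4\alpha\beta}$, which has a non-zero
derivative in $L$, and for fixed $L$ the parameter $\delta$ is a
non-constant affine function of $E$. Hence $(E,L)\mapsto(\delta,\theta)$ is
an analytic diffeomorphism of $\mathcal P$ onto an open set.

\section{The Limit Map}

The limit of $P_{\delta,\theta}$ as $\delta\to0$ will be expressed by the
map
\begin{equation}\label{Phi}
\Phi_\sigma(p_0,p_1)=\bigl(p_1,\,-p_0+\sigma p_1+c\,p_1\ln(1+p_1^2)\bigr),
\qquad c=\frac1\pi\cosh\frac{\pi\sqrt{47}}2 .
\end{equation}

\begin{proposition}\label{limit}
Let $(k-1)\pi<\theta_0<k\pi$. For all small $\delta>0$, the map
$P_{\delta,\theta}(a,b)$ extends holomorphically to a fixed complex
neighborhood of $a=b=0$, $\theta=\theta_0$, and depends analytically on
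$\delta$ there. As $\delta\to0$, we have $\lambda\to-2$ and
$P_{\delta,\theta}$ converges uniformly to a map $P_{0,\theta}$. In suitable
linear coordinates,
\[
P_{0,\theta}=(-1)^{k+1}\Phi_\sigma,\qquad \sigma=(-1)^{k+1}\,2\cos\theta .
\]
\end{proposition}

\begin{proof}
We replace $(\delta,\lambda)$ by the parameters $(\ell,s)$ defined by
\[
\delta=4608\,e^{-4\ell},\qquad 2\lambda+4=\omega^2,\qquad
\omega=\frac{k\pi}{2(\ell-s)} .
\]
Here $\ell\to+\infty$, $s$ lies in a fixed large complex disc, and $(a,b)$
lies in a fixed small complex ball. All estimates are uniform in $(a,b,s)$,
and $\tO(f)$ means $O(\ell^Nf)$ for some fixed $N$. With
$Z=|\zeta|+|\zeta'|$, equations (\ref{sys}) and (\ref{energy}) read
\begin{gather}
W''=4W+W^2+O(Z^2),\qquad \zeta''=-(\omega^2+2W)\zeta+O(Z^3),\label{exp}\\
-\delta=\tfrac12W'^2-2W^2-\tfrac13W^3
+\tfrac12\bigl(1+\tfrac14\omega^2+W\bigr)^2
\bigl[\zeta'^2+(\omega^2+2W)\zeta^2\bigr]+O(Z^4).\label{expE}
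\end{gather}
An orbit starting on $\Sigma$ has $W(0)=-6+O(\delta)$ and $W'(0)=0$.

\emph{The linear equation.} Let $\xi$ solve
\begin{equation}\label{lin}
\xi''+(\omega^2-12\sech^2\tau)\,\xi=0,\qquad \xi(0)=a,\quad\xi'(0)=b .
\end{equation}
Write $\xi=A\cos\omega\tau+B\omega^{-1}\sin\omega\tau$ by variation of
constants. Since $\omega\ell$ is bounded, $(A,B)$ satisfies on $[0,\ell]$ a
linear system with coefficients $O((1+\tau)^2e^{-2\tau})$. Thus the
propagator of (\ref{lin}) on this interval is $\tO(1)$. From now on $(A,B)$
denotes the value at $\tau=\ell$. By dominated convergence, it tends to the
pair of coefficients of the asymptote $A+B\tau$, as $\tau\to+\infty$, of the
solution with $\omega=0$. This pair is an invertible linear function of
$(a,b)$.

\emph{The approach to the saddle.} The difference $V=W-W_0$ satisfies
\[
V''=(4+2W_0)V+V^2+O(Z^2).
\]
As $W_0$ is integrable, the propagator of the linear part from $\tau_1$ to
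$\tau_2\ge\tau_1$ is $O(e^{2(\tau_2-\tau_1)})$. On any initial subinterval
of $[0,\ell]$ where $|V|,Z\le\delta^{1/4}$, Gronwall's inequality gives
first $Z=\tO(\sqrt\delta)$ and then $|V|+|V'|=\tO(\delta e^{2\tau})$. Since
$\delta e^{2\ell}=O(\sqrt\delta)$, these bounds improve the assumed ones,
and so they hold on all of $[0,\ell]$. Inserting them in (\ref{exp}), we get
\[
(\zeta,\zeta')=\sqrt\delta\,(\xi,\xi')+\tO(\delta),\qquad
V''-4V=\tO(\delta).
\]
The second relation says that $(V'-2V)'=-2(V'-2V)+\tO(\delta)$, whence
$V'-2V=\tO(\delta)$. At $\tau=\ell$ we therefore have
\[
W'-2W=96e^{-2\ell}+\tO(\delta)=\sqrt{2\delta}+\tO(\delta).
\]
At this time $W$, $W'$ and $Z$ are $\tO(\sqrt\delta)$, and (\ref{expE})
yields
\[
W'+2W=-\sqrt{2\delta}\,\bigl(1+\tfrac12B^2+o(1)\bigr).
\]

\emph{The half-return map.} For complex times $\ell+u$ with $|u|\le1$, the
orbit follows the linearization at the saddle up to errors $\tO(\delta)$.
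Hence
\[
2W'(\ell+u)=\sqrt{2\delta}\,
\bigl[e^{-2u}-(1+\tfrac12B^2)e^{2u}+o(1)\bigr].
\]
By Rouch\'e's theorem this function has a unique zero in $|u|<1$, which is
simple and equals $-\frac14\ln(1+\frac12B^2)+o(1)$. In particular
$T=2\ell+o(1)$. Stopping the orbit at this zero extends the transition map
$Q:\Sigma\to\Sigma'$ to our complex domain, analytically in all variables.
On $\Sigma'$ we use the coordinates $(\zeta,\zeta')/\sqrt\delta$ if $k$ is
even and $(-\zeta'/\omega,\omega\zeta)/\sqrt\delta$ if $k$ is odd. As
$\omega(\ell+u)=k\pi/2+\omega(s+u)$ and $\omega\to0$, in both cases $Q$
converges uniformly to
\[
(A,B)\mapsto\pm\bigl(A+B\,u_0(B),\,B\bigr),\qquad
u_0(B)=s-\tfrac14\ln(1+\tfrac12B^2).
\]
Time reversal acts on $\Sigma'$ as $S'=(-1)^{k+1}\mathrm{diag}(-1,1)$, and
$P=SQ^{-1}S'Q$. The limit of $Q$ is invertible, so on a fixed neighborhood
of the origin
\begin{equation}\label{invol}
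(-1)^{k+1}Q^{-1}S'Q\quad\text{converges to}\quad
(A,B)\mapsto\bigl(-A-2B\,u_0(B),\,B\bigr).
\end{equation}

\emph{The constant $c$.} For $\omega=0$, equation (\ref{lin}) is Legendre's
equation in the variable $\tanh\tau$, of degree
$\nu=-\frac12+\frac i2\sqrt{47}$. The solution with $(A,B)=(1,0)$ is the
Legendre function $\mathsf P_\nu(\tanh\tau)$. The classical asymptotics
$\mathsf P_\nu(x)\sim\pi^{-1}\sin(\pi\nu)\ln(1+x)$ as $x\to-1$ shows that
this solution grows like $2c|\tau|$ as $\tau\to-\infty$. For a general
solution, the coefficient of $|\tau|$ at $-\infty$ is therefore
$B^-=2cA+dB$, with a real constant $d$. Take $(p_0,p_1)=(B^-,B)/\sqrt2$. The
map $S$ reflects solutions in time, so it exchanges $p_0$ and $p_1$. The
limit in (\ref{invol}) fixes $p_1$ and sends $p_0$ to
$-p_0+\sigma p_1+cp_1\ln(1+p_1^2)$, where $\sigma=2d-4cs$. Thus
$P\to(-1)^{k+1}\Phi_\sigma$.

\emph{The band.} In particular $\Delta\to(-1)^{k+1}(2d-4cs)$ uniformly in
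$s$. For $\theta$ near $\theta_0$, the equation $\Delta=2\cos\theta$ thus
determines $s$ as an analytic function of $(\delta,\theta)$ which converges
as $\delta\to0$. It remains to check that the real values of $s$ with
$|\Delta|<2$ form the $k$-th band. Let $j$ be the index of the band they
form. At its zero of $\Delta$, Sturm's comparison theorem and $W<0$ give
$(j-\frac12)\pi\le\omega T=k\pi+o(1)$, so $j\le k$. The same construction
with $1,\dots,k-1$ in place of $k$ gives $k-1$ smaller zeros of $\Delta$.
Each band contains exactly one zero, so $j\ge k$.
\end{proof}

The map $\Phi_\sigma$ is not entire, so Ushiki's theorem \cite{Ushiki} does
not apply to it. The size of $c$ allows us to localize the argument. Let
$\mathcal B=\{|p_0|<\frac12,\ |p_1|<\frac12\}\subset\C^2$.

\begin{lemma}\label{noconn}
Let $\sigma\in\C$, $|\sigma|\le3$, and let $O_0,O_1$ be saddle periodic
points of $\Phi_\sigma$ with orbits in $\mathcal B$. Then the complex curves
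$W^u(O_0)$ and $W^s(O_1)$ have no common open piece whose whole orbit lies
in $\mathcal B$.
\end{lemma}

\begin{proof}
Let $K$ be the compact set of points whose whole orbit lies in
$\overline{\mathcal B}$. Such orbits are the sequences with
$|p_j|\le\frac12$ and
\begin{equation}\label{rec}
p_{j+1}+p_{j-1}=\sigma p_j+c\,p_j\ln(1+p_j^2).
\end{equation}
If $|p_j|=\frac12$, then $|\ln(1+p_j^2)|\ge\frac15$. Since $c>25$, the
right-hand side then has modulus greater than $1$, which is impossible.
Hence $K\subset\mathcal B$.

Let $F$ be an iterate of $\Phi_\sigma$ fixing both saddles. Parametrize the
local unstable manifold of $O_0$ so that $F(\psi_u(t))=\psi_u(\Lambda t)$,
with $|\Lambda|>1$. This equation extends $\psi_u$, as an injective
holomorphic immersion, to the open set $D_u\subset\C$ on which the backward
$\Phi_\sigma$-orbit of $\psi_u(t)$ lies in $\mathcal B$. The set
$K_u=\psi_u^{-1}(K)$ is closed near $0$ and, because $K\subset\mathcal B$,
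it is invariant under multiplication by $\Lambda^{\pm1}$. It is therefore
closed in $\C$. Define $\psi_s$, $D_s$ and $K_s$ in the same way for $O_1$.

Let $D\subset D_u$ be the open set of $t$ at which the germ of the curve
$\psi_u$ coincides with the germ of the curve $\psi_s$ at some point
$\chi(t)\in D_s$, and suppose that $D\neq\emptyset$. The function $\chi$ is
holomorphic and injective, $D\subset K_u$, and $\chi(D)\subset K_s$. If
$t_j\in D$ tends to $t_*\in\C\setminus D$, then $\chi(t_j)\to\infty$.
Otherwise a subsequence would converge to a point of $K_s\subset D_s$, while
$t_*\in K_u\subset D_u$. The two smooth germs at these points would have a
non-isolated intersection and would coincide, giving $t_*\in D$.

Rad\'o's theorem \cite{Rudin} states that a continuous function which is
holomorphic off its zero set is holomorphic. Applied to $1/\chi$, extended
by zero, it shows that $\chi$ is meromorphic on $\C$ with $\C\setminus D$ as
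its set of poles. So $D$ is dense and $K_u=\C$. Then $\psi_u$ is entire,
bounded and non-constant, contradicting Liouville's theorem.
\end{proof}

\section{The Splitting Conditions}

Fix a resonance $\theta_0=\pi m/n$, with $m,n$ coprime positive integers and
$n\ge3$. We take $\theta$ close to $\theta_0$ and include the value
$\delta=0$.

By reversibility, both diagonal entries of $M=DP(0)$ equal $\cos\theta$. In
the coordinates $w_{1,2}=a\mp iM_{12}b/\sin\theta$ we have
$M=\mathrm{diag}(e^{i\theta},e^{-i\theta})$, and $S$ exchanges $w_1$ and
$w_2$. Put $w_{1,2}=\sqrt I\,e^{\pm i\varphi}$. Up to degree $2n-1$, the odd
monomials that are resonant at $\theta_0$ are $w_1I^j$ and $w_2^{2n-1}$ in
the first component, and $w_2I^j$ and $w_1^{2n-1}$ in the second. We remove
all the others, degree by degree, with substitutions containing only
non-resonant terms. These substitutions are unique. They are therefore odd,
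real for real parameters, and as regular in $(\delta,\theta)$ as $P$. They
also commute with $S$, since a substitution which normalizes $P$ normalizes
$P^{-1}$.

Up to degree $2n$, the function $I\circ P-I$ now contains only powers of $I$
and the monomials $w_1^{2n}$, $w_2^{2n}$. It changes sign under the
involution $SP$, whose linear part is
$(I,\varphi)\mapsto(I,-\varphi-\theta)$. Applying this to the terms of
lowest degree excludes the powers of $I$ one after another and fixes the
phase of the remaining term. Thus, in any bounded strip for
$\operatorname{Im}\varphi$,
\begin{equation}\label{nf}
\begin{aligned}
I\circ P&=I+C\,I^n\sin\bigl(2n\varphi+n(\theta-\theta_0)\bigr)+O(I^{n+1}),\\
\varphi\circ P&=\varphi+\Omega(I)+O(I^{n-1}),
\end{aligned}
\end{equation}
where $\Omega(I)=\theta+\gamma I+\cdots$ is a polynomial of degree at most
$n-2$. From now on $\gamma=\gamma(\delta)$ and $C=C(\delta)$ denote the
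values at $\theta=\theta_0$. They are analytic on $(0,32/3)$ and, by
Proposition~\ref{limit}, continuous at $0$.

\begin{lemma}\label{coef}
We have $\gamma(0)C(0)\ne0$. Hence $\gamma C$ has finitely many zeros in
each compact subinterval of $[0,32/3)$.
\end{lemma}

\begin{proof}
The multipliers of $\Phi_\sigma$ are $e^{\pm i\vartheta}$, where
$\vartheta=\theta_0+(k+1)\pi$, and $\mu=e^{2i\vartheta}$ is a primitive
$n$-th root of unity. In the normal coordinates $p_0=c_1w_1+c_2w_2+\cdots$
with $c_1c_2\neq0$. The coefficient of $w_1^2w_2$ in (\ref{rec}) gives
$-2\gamma(0)\sin\vartheta=3c\,c_1c_2$, so $\gamma(0)\ne0$.

Suppose that $C(0)=0$. Then $\Phi_\sigma$ sends $(w_1,0)$ to
$(e^{i\vartheta}w_1,0)+O(w_1^{2n+1})$. The restriction of $p_0$ to $w_2=0$,
as a function of $t=c_1w_1$, is a series $p(t)=\sum a_jt^{2j+1}$ with
$a_0=1$, and (\ref{rec}) gives
\begin{equation}\label{aj}
d_ja_j=c\,\bigl[p\ln(1+p^2)\bigr]_{2j+1},\qquad 1\le j\le n-1 .
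\end{equation}
Here the bracket is the coefficient of $t^{2j+1}$, and
\[
d_j=2\cos(2j+1)\vartheta-2\cos\vartheta
=e^{i\vartheta}(\mu^j-1)(1-\mu^{-j-1}).
\]
We have $d_j\ne0$ for $1\le j\le n-2$, and $d_{n-1}=0$. By induction, for
$j\le n-2$ the number $a_j$ is a polynomial in $c$ of degree at most $j$
with algebraic coefficients. Only the term $p^3$ of $p\ln(1+p^2)$
contributes to the coefficient $b_j$ of $c^j$, so that
\[
b_0=1,\qquad d_jb_j=s_j,\qquad\text{where}\quad
s_j=\sum_{j_1+j_2+j_3=j-1}b_{j_1}b_{j_2}b_{j_3}.
\]
Equation (\ref{aj}) for $j=n-1$ is then a polynomial equation for $c$ with
algebraic coefficients, in which $c^{n-1}$ has the coefficient $s_{n-1}$.

We claim that $s_{n-1}\neq0$. The number $e^{i(n-2)\vartheta}s_{n-1}$ is the
value at $\mu$ of a rational function over $\mathbb Q$ which depends only on
$n$. The primitive $n$-th roots of unity are Galois conjugate, so it
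suffices to treat $\vartheta=\pi/n$. In that case $d_j<0$ for
$1\le j\le n-2$ and, as in the recursion for the semistandard map \cite{GP},
there are no cancellations: $(-1)^jb_j>0$ and $(-1)^ns_{n-1}>0$.

It follows that $c$ is algebraic. By (\ref{Phi}), $\pi$ and
$e^{\pi\sqrt{47}}$ are then algebraically dependent. This contradicts
Nesterenko's theorem \cite{Nest} that $\pi$ and $e^{\pi\sqrt N}$ are
algebraically independent for every positive integer $N$.
\end{proof}

Where $\gamma C\ne0$, the resonance is modeled by a pendulum. We need a
complex version of a standard fact on maps close to the identity (compare
\cite{FS}).

\begin{lemma}\label{pend}
Let $F(x,y)=(x,y)+h\,[(y,\sin x)+f(x,y)]$, with $h>0$ and $f$ holomorphic on
$|\operatorname{Im}x|<1$, $|y|<3$. If $h+\sup|f|$ is smaller than an
absolute constant, then $F$ has a unique fixed point $O_j$ near each
$(2\pi j,0)$, and it is a saddle. The pieces of $W^u(O_0)$ and $W^s(O_1)$
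which follow the separatrix $y=2\sin(x/2)$ from the saddles to $(\pi,2)$
are, over a fixed complex disc centered at $\pi$, graphs $y=g^u(x)$ and
$y=g^s(x)$. If $h$ and $f$ depend continuously or analytically on
parameters, so do $g^u$ and $g^s$.
\end{lemma}

\begin{proof}
The fixed points come from the implicit function theorem. In the coordinates
$x_\pm=x\pm y$, translated to $O_j$, the map is
$x_\pm\mapsto(1\pm h)x_\pm+hf_\pm$. By Cauchy's estimates, $f_\pm$ has
Lipschitz constant less than $\frac14$ on a fixed small bidisc, and it
vanishes at the center. The backward orbits $x^{(i)}=F^{-i}x^{(0)}$ in this
bidisc are the solutions of
\[
x^{(i)}_+=\frac{x_+^{(0)}}{(1+h)^{i}}
-h\sum_{l=1}^{i}\frac{f_+(x^{(l)})}{(1+h)^{i-l+1}},\qquad
x^{(i)}_-=h\sum_{l>i}(1-h)^{l-i-1}f_-(x^{(l)}).
\]
The weights in each sum add up to at most $1$. For $|x_+^{(0)}|$ up to half
the radius of the bidisc, the right-hand sides thus define a contraction in
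the supremum norm, uniformly in $h$. This gives local unstable manifolds of
fixed size, with the stated dependence on parameters. The corresponding
pendulum orbits, sampled with step $h$, satisfy the same equations up to
$O(h+\sup|f|)$, so the local manifolds are that close to those of the
pendulum. By the discrete Gronwall inequality, $O(1/h)$ further iterates
follow the pendulum flow with an error of the same order. Cauchy's estimates
then give the graph $g^u$. The stable manifold is treated in the same way.
\end{proof}

\begin{proposition}\label{split}
Suppose that $0<\delta_*<32/3$ and $\gamma(\delta_*)C(\delta_*)\ne0$. There
are an open interval $\mathcal J\ni\delta_*$, a connected open one-sided
neighborhood $\mathcal U$ of $\mathcal J\times\{\theta_0\}$ in the real
$(\delta,\theta)$-plane, and a real-analytic function
$\mathcal D\not\equiv0$ on $\mathcal U$, with the following property. At
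every physical point of $\mathcal U$ where $\mathcal D\ne0$, the map $P$ has
a horseshoe whose orbit lies within $O(|\theta-\theta_0|^{1/2})$ of the
origin.
\end{proposition}

\begin{proof}
\emph{Reduction to the pendulum.} Choose $\mathcal J$ with closure in
$(0,32/3)$ and free of zeros of $\gamma C$, and let $\epsilon=\pm1$ be the
sign of $\gamma C$ on it. Let $\mathcal K\subset\C$ be the arc which runs
along the real axis from $0$ to the right end of $\mathcal J$, except for
small semicircles around the finitely many zeros of $\gamma C$. If these are
small enough, then $\gamma C\ne0$ on $\mathcal K$, the family
$P_{\delta,\theta}$ is continuous in $\delta\in\mathcal K$ and holomorphic
in $\delta$ near $\mathcal K\setminus\{0\}$, and (\ref{nf}) holds uniformly
on $\mathcal K$. For small real $h>0$, put
\[
\rho=h^{1/n}\,(2n\epsilon\gamma C)^{-1/(2n)},
\]
where the root is positive on $\mathcal J$ and is continued along
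$\mathcal K$. It need not be real near $\delta=0$, which is why
Lemma~\ref{noconn} allows complex $\sigma$. The equation
$\Omega(\rho^2)=\theta_0$ determines
$\theta=\theta_0-\gamma\rho^2+O(\rho^4)$ as an analytic function of
$\rho^2$. For small $h_0$, the map $(\delta,h)\mapsto(\delta,\theta)$ is an
analytic diffeomorphism of $\mathcal J\times(0,h_0)$ onto a one-sided
neighborhood $\mathcal U$ of $\mathcal J\times\{\theta_0\}$.

Define $x$, modulo $4\pi n$, and $y$ by
\[
x=2n\varphi+\frac{1-\epsilon}{2}\,\pi,\qquad
I=\rho^2+\frac{h\,y}{2n\gamma}.
\]
Since $h$ is comparable with $|\rho|^n$ and $n\ge3$, equations (\ref{nf})
become
\begin{equation}\label{scaled}
P(x,y)=(x+2\pi m,\,y)+h\,\bigl[(y,\sin x)+O(h^{1/n})\bigr],
\end{equation}
uniformly for $\delta\in\mathcal K$ and for bounded $\operatorname{Im}x$ and
$y$. If $h_0$ is small, Lemma~\ref{pend} applies to $F=P^{2n}$, with step
$2nh$, for all $(\delta,h)\in\mathcal K\times(0,h_0)$.

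\emph{Continuation.} Fix one value of $h$. At $\delta=0$ we have
$F=\Phi_\sigma^{2n}$ with $|\sigma|\le3$. If $g^u\equiv g^s$, the whole
$\Phi_\sigma$-orbit of their common graph would stay within $O(h^{1/n})$ of
the origin, against Lemma~\ref{noconn}. So there is a real $x_*$ such that
\[
\mathcal D=g^u(x_*)-g^s(x_*)
\]
is non-zero at $\delta=0$, and hence for small $\delta>0$. As $\mathcal D$
is holomorphic in $\delta$ along the connected set
$\mathcal K\setminus\{0\}$, it does not vanish identically on $\mathcal J$.
Letting $h$ vary again, we obtain a real-analytic function
$\mathcal D\not\equiv0$ on $\mathcal U$.

\emph{Crossing.} Take a physical point of $\mathcal U$ with
$\mathcal D\ne0$, and consider real $x,y$. The map $-\mathrm{id}$ shifts $x$
by $2\pi n$, and $m$ is invertible modulo $n$. By (\ref{scaled}), some map
$G=\pm P^j$ with $0<j<n$ is therefore close to $(x,y)\mapsto(x+2\pi,y)$. It
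commutes with $F$ and permutes cyclically the saddles
$O_0,\dots,O_{2n-1}$. The involution $GS$ if $\epsilon=1$, or $S$ if
$\epsilon=-1$, reverses $F$ and is $C^1$-close to $(x,y)\mapsto(2\pi-x,y)$.
It exchanges $O_0$ with $O_1$ and, near $x=\pi$, the two graphs, and it
takes the upper side of each graph to the upper side of the other. So if
$g^u>g^s$ somewhere near $\pi$, then $g^s>g^u$ somewhere near $\pi$, and
conversely. Hence the analytic function $g^u-g^s\not\equiv0$ has a zero of
odd order. In other words, $W^u(O_0)$ meets $W^s(O_1)$ with finite odd
multiplicity. Applying $G$, so does $W^u(O_1)$ with $W^s(O_2)$.

\emph{Transversality.} It is known that such crossings produce transversal
ones (see \cite{CR}), and we include the short argument. By Moser's theorem
\cite{Moser}, the area-preserving analytic map $F$ has, in analytic
coordinates near the saddle $O_1$, the form
\[
(X,Y)\mapsto\bigl(\Lambda(J)X,\,Y/\Lambda(J)\bigr),\qquad
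J=XY,\quad\Lambda(0)>1 .
\]
An arc of $W^u(O_0)$ crosses the $Y$ axis, and an arc of $W^s(O_2)$ crosses
the $X$ axis, both with odd multiplicity and away from the origin. They can
be written as $Y=Y_1(J)$ and $X=X_2(J)$, where $Y_1$ and $X_2$ are
non-vanishing analytic functions of odd roots of $J$. In particular
$J\,\ud Y_1/\ud J$ and $J\,\ud X_2/\ud J$ tend to $0$ with $J$. The $N$-th
image of the first arc meets the second where
\[
\frac{\Lambda(J)^N\,J}{X_2(J)\,Y_1(J)}=1 .
\]
For large $N$, the intermediate value theorem gives a root
$J\sim X_2(0)Y_1(0)\Lambda(0)^{-N}$. The derivative of the left-hand side
with respect to $\ln|J|$ is $1+o(1)$ there. So the root is simple, and
$W^u(O_0)$ meets $W^s(O_2)$ transversally.

Applying the powers of $G^2$, we obtain a transversal heteroclinic cycle
through $O_0,O_2,\dots,O_{2n}=O_0$. The inclination lemma and the
Birkhoff--Smale theorem \cite{KH} give a horseshoe in any neighborhood of
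this cycle. The $P$-orbit of the cycle lies within
$O(\rho)=O(|\theta-\theta_0|^{1/2})$ of the origin.
\end{proof}

\section{The Chaotic Orbits}

We can now return to the potential (\ref{pot}). Distances are measured in
the variables $(r,z,p_r,p_z)$, and $\mathcal P_E$ is the set of $L$ for
which the equatorial orbit with energy $E$ exists and is elliptic.

\begin{theorem}\label{main}
Let $\alpha>0$ and $q\ne0$. There is an at most countable set $\mathcal N$
such that, for every $E\notin\mathcal N$ and every $\eta>0$, the following
holds for an open and dense set of $L\in\mathcal P_E$: the flow with energy
$E$ and angular momentum $L$ has a horseshoe contained in the open
$\eta$-neighborhood of the equatorial orbit.

In particular, such horseshoes exist on an open and dense subset of
$\mathcal P$. For $E\notin\mathcal N$ and a residual set of
$L\in\mathcal P_E$, horseshoes accumulate on the equatorial orbit.
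\end{theorem}

\begin{proof}
Horseshoes persist under small changes of $(E,L)$, so only density needs
proof. We put three kinds of energies in $\mathcal N$.

The first are those for which $\theta$ is constant on some interval of
$\mathcal P_E$. On such an interval $\delta$ varies, while (\ref{inv}) is
constant. By analyticity, $\mathcal E^2=(\beta E^2/\alpha^3)\kappa^3$ then
holds for this $\theta$ and all $0<\delta<32/3$. As $\delta\to0$ we have
$\lambda\to-2$, so $\kappa\to-3$ and $\mathcal E\to5/3$. Thus
$\beta E^2/\alpha^3=-25/243$, which leaves at most two energies.

The second are the energies of the points of $\mathcal P$ at which
$\theta=\pi m/n$ with $n\ge3$ and $\gamma C=0$. There are at most countably
many by Lemma~\ref{coef}.

For each resonance, the remaining values of $\delta$ are covered by
countably many of the intervals $\mathcal J$ of Proposition~\ref{split}.
Regard the corresponding functions $\mathcal D$ as functions of $(E,L)$. The
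third kind consists of the energies for which one of them vanishes on an
interval of values of $L$. None of them vanishes on an open set. So, in each
rectangle with rational vertices contained in the domain of $\mathcal D$,
the values of $E$ with $\mathcal D(E,\cdot)\equiv0$ are isolated. These
energies are therefore also at most countable.

Now let $E\notin\mathcal N$, and take any open interval in $\mathcal P_E$.
It contains a point $L_0$ at which $\partial_L\theta\ne0$ and
$\theta=\pi m/n$ with $n\ge3$. We have $\gamma C\neq0$ there, so the values
of $L$ on one side of $L_0$ and close to it belong to one of the chosen sets
$\mathcal U$. On a dense set of these values $\mathcal D\ne0$, and
Proposition~\ref{split} gives a horseshoe. As $L\to L_0$ we have
$\theta\to\pi m/n$, so this horseshoe eventually lies in the
$\eta$-neighborhood of the equatorial orbit. The last assertion of the
theorem follows by taking $\eta=1,\frac12,\frac13,\dots$
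\end{proof}

The two corollaries below show that $\mathcal P$ includes the perturbative
regime.

\begin{corollary}\label{small}
Take a Kepler ellipse in the plane $z=0$, with eccentricity $0<e<1$, and let
$\eta>0$. For every sufficiently small $q\ne0$, of either sign, the
potential (\ref{pot}) has a horseshoe in the $\eta$-neighborhood of this
orbit, with $(E,L)$ within $\eta$ of its energy and angular momentum.
\end{corollary}

\begin{proof}
The equatorial orbit with the same $(E,L)$ as the ellipse tends to it as
$q\to0$. By Theorem~\ref{main}, it suffices to show that it is elliptic. We
scale (\ref{sys}) so that $\lambda=1$. Then $\kappa$ is proportional to $q$,
and $v''+v=\kappa+v^2$ gives $v=\kappa(1+e\cos\tau)+O(\kappa^2)$ over one
period $T=2\pi(1+\kappa)+O(\kappa^2)$. The normal variational equation is
\[
\xi''+\bigl(1+2\kappa+2\kappa e\cos\tau+O(\kappa^2)\bigr)\xi=0 .
\]
The term in $\cos\tau$ does not contribute to the monodromy matrix $M$ at
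first order, since it is orthogonal to $1$, $\cos2\tau$ and $\sin2\tau$. So
$M$ is a rotation by $4\pi\kappa$, up to $O(\kappa^2)$. As $\det M=1$, we
get $2-\Delta=\det(M-\mathrm{id})=16\pi^2\kappa^2+O(\kappa^3)$, and
$|\Delta|<2$.
\end{proof}

\begin{corollary}\label{far}
Let
\[
E_0=-\frac\alpha3\sqrt{\frac{2\alpha}{3|q|}}\quad\text{if }q<0,\qquad
E_0=-\frac{5\alpha}9\sqrt{\frac{2\alpha}{9q}}\quad\text{if }q>0 .
\]
For all but countably many $E\in(E_0,0)$ there are horseshoes of energy $E$,
with suitable angular momenta, arbitrarily close to the stable circular
equatorial orbit of that energy. The radius of this orbit tends to infinity
as $E\to0$.
\end{corollary}

\begin{proof}
The circular orbit of radius $R$ has energy $-\alpha/(2R)+\beta/(6R^3)$, and
its squared radial and vertical frequencies are $(\alpha R^2-\beta)/R^5$ and
$(\alpha R^2+3\beta)/R^5$. Both are positive exactly when
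$\alpha R^2>\max(\beta,-3\beta)$, and over this range the energy increases
from $E_0$ to $0$. The ratio $\nu$ of the vertical to the radial frequency
is strictly monotone in $R$, so $2\nu\notin\mathbb Z$ for all but countably
many energies. At such an energy, lowering $L$ slightly gives a nearly
circular equatorial orbit with $\Delta$ close to $2\cos2\pi\nu$. This orbit
is elliptic, and Theorem~\ref{main} applies if $E\notin\mathcal N$.
\end{proof}

\section{Final remarks}\label{sec:final}

Prolate and oblate quadrupoles both produce bounded chaotic orbits, however
weak they are. The regular motion seen for oblate bodies in \cite{GL} thus
does not reflect an absence of chaos, even far from the center.

Negative energy is necessary for these results. Along any orbit,
\[
\frac{\ud^2}{\ud t^2}\frac{R^2}{2}
=2E+\frac\alpha R-\frac{q\,(3\zeta^2-1)}{2R^3}.
\]
Evaluating this at the maximum of $R$ shows that every compact invariant set
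with $E\ge0$ lies in $R^2\le|q|/\alpha$. So the zero-energy manifold
considered in \cite{DS} has no horseshoe which reaches the region where the
quadrupole is weak. Moreover, on a Kepler parabola with true anomaly $f$ and
argument of pericenter $g$, one has $v\propto1+\cos f$ and
$\zeta\propto\sin(f+g)$. By $\Gamma'=-4v\zeta\zeta'$, the first-order change
of the total angular momentum is proportional to
\[
\int_{-\pi}^{\pi}(1+\cos f)\sin(2f+2g)\,\ud f=0 .
\]
The non-zero Melnikov integral of \cite{DS} is computed along curves which
are not these parabolas: the quadrature for the latitude is evaluated there
as a logarithm, whereas it is an arcsine. Corollary~\ref{far} shows that the
chaos asserted in \cite{DS} for both signs of $q$ does occur, just below
zero energy.

Our argument gives no lower bound for the entropy or for the width of the
chaotic zones, and it is compatible with their being negligible in practice
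\cite{Simo}. It does not decide whether any energy is really exceptional,
nor whether the separatrices split at large inclinations, for instance at
the critical one.

\end{document}
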